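\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}.}

\begin{document}
\title[Huygens' Principle for Porous Media Equations]
{Huygens' Principle and Homogenization for Porous Media Equations in Heterogeneous Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary of $u_t=\Delta u^m+f(x,u)$ in any dimension, assuming that $f-\beta u$ is a concave function of $u^m$ for some $\beta>0$. The main step is an exact superposition inequality: if $T$ is the arrival time of the free boundary, then $e^{-\beta T}$ is subadditive in the initial data. It implies that, in an arbitrary environment, the free boundary obeys Huygens' principle up to a logarithmic error, and that the equation homogenizes in every stationary ergodic environment. For $f=r(x)u-a(x)u^q$ our assumption holds when $q\geq m$. For every $q\in(1,m)$ we construct a periodic environment in which Huygens' principle fails.
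\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the motion of the free boundary for the porous medium equation (PME) with a heterogeneous reaction,
\begin{equation}\label{PME}
u_t=\Delta u^m+f(x,u),\qquad x\in\R^N,\ t>0,
\end{equation}
where $N\geq1$ and $m>1$. Solutions take values in an interval $[0,M]$, and we assume
\begin{equation}\label{F1}
\left\{\begin{array}{l}
f\in C(\R^N\times[0,M]),\quad |f(x,u)-f(x,v)|\leq K|u-v|,\\
f(x,0)=0,\quad f(x,M)\leq0,
\end{array}\right.\tag{F1}
\end{equation}
\begin{equation}\label{F2}
\left\{\begin{array}{l}
\mbox{there is $\beta>0$ such that, for every $x$, the function}\\
G(x,p):=f(x,p^{1/m})-\beta p^{1/m}\mbox{ is concave in }p\in[0,M^m].
\end{array}\right.\tag{F2}
\end{equation}
No periodicity in $x$ is required. If $r,a,\kappa$ are continuous and lie between positive constants, the following reactions are admissible:
\begin{enumerate}[(a)]
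\item {\it power case}: $f=r(x)u-a(x)u^q$ with $q\geq m$;
\item {\it logistic case}: $f=r(x)u[\kappa(x)-u]$ with $1<m\leq2$, which includes the classical population model $m=2$ (cf. \cite{Aro});
\item {\it general smooth case}: $f$ satisfies \eqref{F1}, is $C^2$ in $u$, and $\inf\,[(m-1)f_u-uf_{uu}]>0$.
\end{enumerate}

In a homogeneous environment, spreading is described by the sharp traveling wave, with a logarithmic delay when $N\geq2$ (cf. \cite{Aro,DQZ}). In a one dimensional periodic environment, Lou \cite{Lou} constructed a periodic sharp wave, and Lou and Lu \cite{LouLu} showed that it attracts spreading solutions. These works rely on periodicity and on intersection numbers. We address the question behind them, namely where the free boundary is at a given time, in any dimension and in any environment.

For $m=1$ and KPP reactions, the corresponding question is answered by linearizing at $u=0$. This gives the formula of G\"artner and Freidlin \cite{GF} in periodic media and the homogenization theorem of Lions and Souganidis \cite{LS} in stationary ergodic media. It also underlies the ``virtual linearity'' of Zlato\v{s} \cite{Zla}, by which a solution is close to the supremum of the solutions issued from small pieces of its initial data. For $m>1$ the linearized equation contains no diffusion, and the front is pushed by the mass behind it.

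When fronts are not linearly determined, a flat front can be faster than the envelope of the fronts emitted by its points. This occurs for ignition and bistable reactions (cf. \cite{DG,LZ}). For this reason, Guo, Hamel and Rossi \cite{GHR} prove Huygens' principle in periodic media under a hypothesis which excludes it. Lin and Zlato\v{s} \cite{LZ} prove homogenization in stationary ergodic media under further hypotheses, such as isotropy, and Zhang and Zlato\v{s} \cite{ZZ} use a finite range of dependence. In \cite{LZ}, where the PME is among the intended applications, it is pointed out that no condition on $f$ other than the KPP one is known to play the role that convexity plays for Hamilton--Jacobi equations, whose homogenization can fail without it \cite{Zil}. We show that \eqref{F2} is such a condition for the PME.

The {\it arrival time} of a solution $u$ is
$$T(x):=\inf\{t>0\mid u(x,t)>0\}.$$
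We call $u$ {\it increasing} if it has continuous initial data and is nondecreasing in $t$. Our first result is an exact inequality.

\begin{thm}\label{thm:super}
Assume \eqref{F1} and \eqref{F2}. Let $u_i$ be finitely or countably many increasing solutions, and let $u$ be any solution with $u(\cdot,0)\leq\sum_iu_i(\cdot,0)$. If $t\geq0$ and $t_i\in[0,\infty]$ satisfy $\sum_ie^{-\beta t_i}\leq e^{-\beta t}$, then
\begin{equation}\label{super}
\int_0^te^{-\beta s}u^m(x,s)\,ds\leq\sum_i\int_0^{t_i}e^{-\beta s}u_i^m(x,s)\,ds,\qquad x\in\R^N.
\end{equation}
In particular, the arrival times satisfy
\begin{equation}\label{subadd}
e^{-\beta T(x)}\leq\sum_ie^{-\beta T_i(x)},\qquad x\in\R^N.
\end{equation}
\end{thm}

Thus $n$ sources acting together reach a point at most $\beta^{-1}\log n$ earlier than the best of them acting alone.

Let $\psi_y$ be the fixed small bump supported in $\overline B_1(y)$ which is defined in \eqref{psi}. Denote by $d(y,x)$ the arrival time at $x$ of the solution starting from $\psi_y$. For $\theta\in(0,1)$ and a nonempty set $A$, we say that $u_0$ is {\it $\theta$-thick on $A$} if $u_0=0$ outside $A$ and, for each $y\in A$, there is $z\in B_{1/\theta}(y)$ such that $u_0\geq\theta$ in $B_\theta(z)$. Examples are nontrivial continuous data with compact support, and $M{\bf 1}_A$ where $A$ is any union of unit balls. By Proposition \ref{prop:U} below, \eqref{PME} has a unique positive stationary solution $U$.

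\begin{thm}\label{thm:huygens}
Assume \eqref{F1} and \eqref{F2}. Let the initial data of $u$ be $\theta$-thick on $A$, and set $D(x):=\inf_{y\in A}d(y,x)$. Then
\begin{enumerate}[{\rm (i)}]
\item $D(x)-\frac N\beta\log(1+D(x))-C\leq T(x)\leq D(x)+C$ for all $x\in\R^N$;
\item for every $\eta>0$, $|u(x,t)-U(x)|\leq\eta$ whenever $t\geq D(x)+C_\eta$.
\end{enumerate}
The constants depend only on $N,m,M,K,\beta,\theta$, and $C_\eta$ also on $\eta$.
\end{thm}

This is Huygens' principle. For $N\geq2$ a logarithmic error is unavoidable, even in a homogeneous environment (Remark \ref{rem:log}).

Next, let $\Gamma=\Z^N$ or $\R^N$ act measurably and ergodically on a probability space by measure preserving maps $\tau_z$. A {\it stationary ergodic environment} is a measurable function $f(x,u,\omega)$ with $f(x+z,u,\omega)=f(x,u,\tau_z\omega)$ for $z\in\Gamma$. Periodic, almost periodic and random environments are of this form.

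\begin{thm}\label{thm:hom}
Let $f$ be stationary ergodic and satisfy \eqref{F1} and \eqref{F2} with deterministic constants. There is a deterministic, convex, positively $1$-homogeneous function $\mu$, positive away from $0$, such that the following holds almost surely. Let $u^\varepsilon$ be solutions whose initial data are $\theta$-thick on $A_\varepsilon$, where $\theta$ is fixed and $\varepsilon A_\varepsilon$ tends to a nonempty closed set $A$ in the Hausdorff distance. Then, as $\varepsilon\to0$,
\begin{enumerate}[{\rm (i)}]
\item $\varepsilon T^\varepsilon(x/\varepsilon)\to\mu_A(x):=\min_{y\in A}\mu(x-y)$ locally uniformly in $\R^N$;
\item $u^\varepsilon(x/\varepsilon,t/\varepsilon)-U(x/\varepsilon)\to0$ locally uniformly in $\{t>\mu_A(x)\}$.
\end{enumerate}
\end{thm}

So the rescaled support at time $t$ is $A+t\mathcal W$ in the limit, where $\mathcal W:=\{\mu\leq1\}$. In particular, a flat front with any unit normal $e$ has the deterministic speed
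\begin{equation}\label{speed}
c(e)=\max_{\xi\in\mathcal W}\xi\cdot e,
\end{equation}
whose $1$-homogeneous extension is convex. There is no assumption of mixing or isotropy, and no restriction on $N$. In a periodic environment, \eqref{speed} is the speed of every periodic sharp wave in the direction $e$ (Remark \ref{rem:wave}).

Our last result shows that the condition $q\geq m$ in Example (a) is exactly the right one.

\begin{thm}\label{thm:fail}
Let $N\geq2$, $1<q<m$, $k>1$ and $e=(e_1+e_2)/\sqrt2$. There are smooth periodic functions $0<r\leq a$ and constants $c_0,C>0$ such that, for $f=r(x)u-a(x)u^q$ and $M=1$,
\begin{enumerate}[{\rm (i)}]
\item the solution starting from ${\bf 1}_{\{x\cdot e\leq0\}}$ satisfies $T(x)\leq(x\cdot e)_+/c_0+C$;
\item for $j=1,2$, the solution starting from ${\bf 1}_{\{x_j\leq0\}}$ satisfies $T(x)\geq kx_j/c_0-C$.
\end{enumerate}
\end{thm}

For $A=\{x\cdot e\leq0\}$, part (ii) and periodicity give $D(x)\geq k\,x\cdot e/(\sqrt2c_0)-C'$. Hence $T$ can be smaller than $D$ by an arbitrarily large factor. In particular, for the logistic equation in dimension $N\geq2$, Huygens' principle holds in every environment if and only if $m\leq2$. Theorem \ref{thm:fail} does not assert that homogenization fails when $q<m$.

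Theorem \ref{thm:super} is proved by a maximum principle in which each solution has its own time variable. Three classical ideas enter: integration in time, in the spirit of Baiocchi \cite{Bai}; majorization, as in Hardy, Littlewood and P\'olya \cite{HLP}; and the use of several variables in concavity maximum principles (cf. \cite{Kor,IS}). To our knowledge, the inequality itself is new.

Section 2 collects the basic facts and the a priori estimates. Theorems \ref{thm:super} and \ref{thm:huygens} are proved in Section 3, Theorem \ref{thm:hom} in Section 4, and Theorem \ref{thm:fail} in Section 5.

\section{Preliminaries}
In Sections 2--4, $C$ denotes constants depending only on $N,m,M,K,\beta$, and on $\theta$ when thick data are involved.

\subsection{Basic Results}
Solutions, subsolutions and supersolutions are bounded and are understood in the very weak sense. We use the following standard facts under \eqref{F1} (cf. \cite{ACP,DiB,Sacks,Vaz}).
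\begin{enumerate}[(1).]
\item {\it Existence and comparison}. For each measurable $0\leq u_0\leq M$ there is a unique solution, and $0\leq u\leq M$. The comparison principle holds in $\R^N$ and in cylinders.
\item {\it Equicontinuity}. For each $t_0>0$, all solutions have a common modulus of continuity in $\R^N\times[t_0,\infty)$, depending only on $t_0,N,m,M,K$. If $u_0$ is continuous, then $u$ is continuous up to $t=0$.
\item {\it Continuous dependence}. For any two solutions and any $y$,
$$\int|u-\tilde u|(x,t)\,e^{-|x-y|}dx\leq Ce^{Ct}\int|u_0-\tilde u_0|\,e^{-|x-y|}dx.$$
\end{enumerate}
By (2) and (3), if initial data converge in $L^1_{loc}$, then the solutions converge locally uniformly for $t>0$. By (1), a solution with continuous data is increasing as soon as $u(\cdot,t)\geq u_0$ for all $t$. This is the case if $u_0$ is a supremum of stationary subsolutions.

\subsection{Discussion of Condition \eqref{F2}}
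If $f$ is $C^2$ in $u$, then $G_p=(f_u-\beta)/(mu^{m-1})$, so \eqref{F2} means $(m-1)f_u-uf_{uu}\geq(m-1)\beta$. This explains Example (c). In Example (a) one takes $\beta=\inf r$, and (b) is a special case of (a).

Since $G(x,0)=0$, concavity gives $G(x,p)\geq-(K+\beta)M^{1-m}p$. Hence there is $s_0\in(0,M)$ such that
\begin{equation}\label{F3}
f(x,u)\geq\tfrac12\beta u\qquad\mbox{for }0\leq u\leq s_0.\tag{F3}
\end{equation}
Set $\zeta(x):=(1-|x|^2)_+^3$. Both $\zeta$ and $\zeta^m$ are $C^2$ and are subharmonic near the unit sphere. So $\Delta\zeta\geq-\Lambda_0\zeta$ and $\Delta\zeta^m\geq-\Lambda_0\zeta^m$ for some $\Lambda_0=\Lambda_0(N,m)$. Fix $s_*\in(0,s_0]$ with $\Lambda_0s_*^{m-1}\leq\beta/4$, and put
\begin{equation}\label{psi}
\psi_y(x):=s_*\zeta(x-y).
\end{equation}
Then
\begin{equation}\label{bump}
\Delta(s\psi_y)^m+f(x,s\psi_y)\geq\tfrac14\beta s\psi_y,\qquad0<s\leq1.
\end{equation}
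In particular, the solution starting from $\psi_y$ is increasing. Small multiples of dilations of $\zeta$ are stationary subsolutions as well, so a solution which is positive at a point stays positive there.

\subsection{A Priori Estimates}
This subsection uses only \eqref{F1} and \eqref{F3}.

\begin{lem}\label{lem:grow}
For $\theta\in(0,1)$ and $R\geq1$ there is $t_*=t_*(\theta,R)$ with the following property. If $u(\cdot,t_0)\geq\theta$ in $B_\theta(y)$, then $u(\cdot,t)\geq\psi_z$ for all $z\in\overline B_R(y)$ and $t\geq t_0+t_*$.
\end{lem}
\begin{proof}
Take a Barenblatt solution of the PME without reaction which, at time $t_0$, is supported in $B_\theta(y)$ and does not exceed $\min\{\theta,s_0\}$. By \eqref{F3} it is a subsolution. At some later time $t_1$ it exceeds $s\psi_z$ for some $s>0$ and all $z\in\overline B_R(y)$. By \eqref{bump}, $\min\{1,se^{\beta(t-t_1)/4}\}\psi_z$ is a subsolution, and the lemma follows.
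\end{proof}

\begin{lem}\label{lem:slow}
There is $C_1$ with the following property. Let $\eta>0$, $\rho=C_1\eta^{(m-1)/2}$ and $t_0\leq t_1\leq t_0+1$. If a continuous solution satisfies $u(\cdot,t_0)=0$ in $B_\rho(y)$ and $u\leq\eta$ in $B_\rho(y)\times[t_0,t_1]$, then $u(y,t)=0$ for $t\in[t_0,t_1]$.
\end{lem}
\begin{proof}
Let $\ell=2m/(m-1)$. The function $\bar u=(b(t)|x-y|^2)^{1/(m-1)}$ solves $\bar u_t=\Delta\bar u^m+K\bar u$ if $b'=(m-1)b\,[\ell(\ell+N-2)b+K]$. Choose $b(t_0)=C_1^{-2}$ so small that $b$ exists on $[t_0,t_0+1]$. Then $\bar u\geq\eta$ on $\partial B_\rho(y)$, and so $u\leq\bar u$ in the cylinder.
\end{proof}

The next lemma shows that an increasing solution has no long thin tail behind its free boundary.

\begin{lem}\label{lem:width}
There is $\eta_*>0$ such that, if $u$ is increasing, $u(\cdot,0)=0$ in $B_2(y)$ and $u(\cdot,t)\leq\eta_*$ in $B_2(y)$, then $u(y,t)=0$.
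\end{lem}
\begin{proof}
Let $\eta_*\leq s_*$, $z\in B_1(y)$ and $I(s):=\int u(x,s)\zeta(x-z)\,dx$. For $s\leq t$ we have
$$I'(s)\geq\int\big(\tfrac12\beta u-\Lambda_0u^m\big)\zeta(x-z)\,dx\geq\tfrac14\beta I(s),$$
and so $I(s)\leq J(s):=C\eta_*e^{-\beta(t-s)/4}$. Since $u_t\geq0$, we have $\Delta u^m(\cdot,s)\geq-KM$. The mean value inequality gives
$$u^m(z,s)\leq C\big(\rho^{-N}J(s)+\rho^2\big),\qquad0<\rho\leq\tfrac12.$$
For small $\eta_*$ we may take $\rho=J(s)^{1/(N+2)}$. With $\alpha=2/(m(N+2))$, this yields
$$u\leq\eta_j:=C\big(\eta_*e^{-\beta j/4}\big)^\alpha\quad\mbox{in }B_1(y)\times[0,t-j],\qquad j=0,1,\dots,\lfloor t\rfloor.$$
Apply Lemma \ref{lem:slow} on $[(t-j-1)_+,t-j]$ for $j=\lfloor t\rfloor,\dots,0$ in turn. We have $u=0$ in $B_1(y)$ at time $0$, and at each step the radius of the ball in which $u$ vanishes decreases by at most $C_1\eta_j^{(m-1)/2}$. The sum of these numbers is less than $1$ if $\eta_*$ is small.
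\end{proof}

\begin{prop}\label{prop:metric}
If $u$ is increasing and has $\theta$-thick initial data, then
\begin{equation}\label{regen}
u(\cdot,t)\geq\psi_x\qquad\mbox{for }x\in\R^N,\ t\geq T(x)+C.
\end{equation}
Moreover,
\begin{align}
&d(y,z)\leq d(y,x)+d(x,z)+C,\label{tri}\\
&C^{-1}|x-y|-C\leq d(y,x)\leq C(1+|x-y|),\label{lin}\\
&|d(y,x)-d(y',x')|\leq C(1+|x-x'|+|y-y'|).\label{lip}
\end{align}
\end{prop}
\begin{proof}
If $u(\cdot,0)\not\equiv0$ in $B_2(x)$, then \eqref{regen} follows from thickness and Lemma \ref{lem:grow}. Otherwise, since $u(x,T(x)+1)>0$, Lemma \ref{lem:width} gives $z\in B_2(x)$ with $u(z,T(x)+1)>\eta_*$. By equicontinuity, $u(\cdot,T(x)+1)\geq\eta_*/2$ in a ball of fixed radius around $z$, and Lemma \ref{lem:grow} applies again.

Using \eqref{regen} for the solution starting from $\psi_y$, we get \eqref{tri} by comparison. Since $d(y,x)=0$ for $|x-y|<1$, \eqref{tri} gives the upper bound in \eqref{lin}, and then \eqref{lip}. The lower bound in \eqref{lin} follows from Lemma \ref{lem:slow} with $\eta=M$.
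\end{proof}

\subsection{The Positive Stationary Solution}
Let $\underline u$ and $\overline u$ be the solutions with the constant initial data $s_*$ and $M$. They are respectively nondecreasing and nonincreasing in $t$.

\begin{prop}\label{prop:U}
Assume \eqref{F1} and \eqref{F2}. Then \eqref{PME} has a unique stationary solution $U\not\equiv0$ with values in $[0,M]$. Moreover, $\underline u\leq U\leq\overline u$, and $\overline u-\underline u\to0$ uniformly as $t\to\infty$, at a rate depending only on $N,m,M,K,\beta$.
\end{prop}
\begin{proof}
Let $\lambda'=\beta(\lambda-\lambda^m)$ with $\lambda(0)=s_*/M$, so that $\lambda\nearrow1$. By \eqref{F2},
$$\lambda^mf(x,u)\leq f(x,\lambda u)-\beta(\lambda-\lambda^m)u.$$
Since $\overline u_t\leq0$ and $\lambda^m\leq\lambda$, we obtain
$$(\lambda\overline u)_t\leq\lambda'\overline u+\lambda^m\overline u_t\leq\Delta(\lambda\overline u)^m+f(x,\lambda\overline u).$$
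Hence $\lambda\overline u\leq\underline u\leq\overline u$, and both solutions converge uniformly to one stationary solution $U$. By Lemma \ref{lem:grow}, any nontrivial stationary solution is at least $s_*$ everywhere. It therefore lies between $\underline u$ and $\overline u$, and equals $U$.
\end{proof}

\section{Superposition Inequality and Huygens' Principle}

\subsection{Proof of Theorem \ref{thm:super}}
We use $\sigma=e^{-\beta t}$ as the time variable. For a solution $u$ with initial data $u_0$, set
$$P(x,\sigma):=u^m(x,-\beta^{-1}\log\sigma),\qquad W(x,\sigma):=\int_\sigma^1P(x,\rho)\,d\rho=\beta\int_0^te^{-\beta s}u^m\,ds.$$
The function $W$ is bounded and continuous in $\R^N\times[0,1]$. Integrating the equation $(e^{-\beta t}u)_t=e^{-\beta t}[\Delta u^m+G(x,u^m)]$ in time, we get
\begin{equation}\label{W-eq}
\Delta W(\cdot,\sigma)=\beta\big(\sigma P^{1/m}(\cdot,\sigma)-u_0\big)-\int_\sigma^1G(\cdot,P(\cdot,\rho))\,d\rho
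\end{equation}
in the sense of distributions. This holds also for $\sigma=0$, with the term $\sigma P^{1/m}$ read as $0$. Let $P_i,W_i$ be associated with $u_i$. Each $P_i$ is nonincreasing in $\sigma$. Since $W$ is nonincreasing in $\sigma$, \eqref{super} will follow from
\begin{equation}\label{claim}
W(x,\sigma)\leq\sum_iW_i(x,\sigma_i)\qquad\mbox{whenever }\sigma_i\geq0,\ \ \sigma=\sum_i\sigma_i\leq1.
\end{equation}

\step{Step 1. Reductions} By continuous dependence, we may replace $u_0$ by $\min\{u_0,\sum_{i\leq n}u_i(\cdot,0)\}$ and let $n\to\infty$ at the end. So we assume that the family is finite.

Next, replace all initial data by their maxima with a constant $\eta\in(0,s_0)$, and let $\eta\to0$ at the end. The inequality between the initial data is preserved. As $\eta$ is a subsolution, the new solutions take values in $[\eta,M]$. The new $u_i$ lie above both $\eta$ and the old ones, hence above their own initial data, so they are increasing.

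Only the values of $G(x,\cdot)$ on $[\eta^m,M^m]$ matter now. We replace $G(x,\cdot)$ on $[0,\eta^m]$ by its chord. The resulting function is concave, vanishes at $0$, and has Lipschitz constant at most $\Lambda:=(K+\beta)\eta^{1-m}$. Thus $G(x,p)+\Lambda p$ is concave and nondecreasing in $p$, and
\begin{equation}\label{rep}
G(x,p)=-\Lambda p+\int_{(0,M^m]}\min\{p,l\}\,\nu_x(dl),
\end{equation}
where $\nu_x$ is a nonnegative measure of mass at most $2\Lambda$.

\step{Step 2. A touching point} Fix $L>mM^{m-1}(\Lambda+2N)/\beta$. Suppose that \eqref{claim} is false. Then
$$\varepsilon:=\sup\ \frac{\sigma^L\big[W(x,\sigma)-\sum_iW_i(x,\sigma_i)\big]}{1+|x|^2}>0,$$
where the supremum is taken over $x\in\R^N$ and $\sigma_i\geq0$ with $\sigma=\sum_i\sigma_i\leq1$. It is attained, at a point with $\sigma>0$. There we also have $\sigma<1$, because $W(x,1)=0$. Therefore
\begin{equation}\label{Phi}
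\Phi:=W(x,\sigma)-\sum_iW_i(x,\sigma_i)-\varepsilon\sigma^{-L}(1+|x|^2)\leq0,
\end{equation}
with equality at some $(x_0,(\sigma_i))$ with $0<\sigma<1$. From now on $(\sigma_i)$ and $\sigma$ denote these values, and
$$E:=\varepsilon\sigma^{-L}(1+|x_0|^2)=W(x_0,\sigma)-\sum_iW_i(x_0,\sigma_i)>0.$$

\step{Step 3. The time derivatives} Since $\sigma<1$, each $\sigma_i$ can be increased. For every $i$ with $\sigma_i>0$, the inequality $\partial_{\sigma_i}\Phi\leq0$ reads
$$P(x_0,\sigma)-P_i(x_0,\sigma_i)\geq LE/\sigma.$$
The derivative of $p^{1/m}$ is at least $1/(mM^{m-1})$ on $(0,M^m]$. Hence the continuous function
$$\mathcal A(x):=\sum_{\sigma_i>0}\sigma_i\big[P^{1/m}(x,\sigma)-P_i^{1/m}(x,\sigma_i)\big]$$
satisfies
\begin{equation}\label{A-est}
\mathcal A(x_0)\geq\frac{LE}{mM^{m-1}}.
\end{equation}

\step{Step 4. The memory term} We show that the continuous function
$$\mathcal M(x):=\int_\sigma^1G(x,P(x,\rho))\,d\rho-\sum_i\int_{\sigma_i}^1G(x,P_i(x,\rho))\,d\rho$$
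satisfies
\begin{equation}\label{M-est}
\mathcal M(x_0)\leq\Lambda E.
\end{equation}
We omit $x_0$ from the notation. By \eqref{rep}, $\mathcal M=-\Lambda E+\int\mathcal D(l)\,\nu(dl)$, where
$$\mathcal D(l):=\int_\sigma^1\min\{P,l\}\,d\rho-\sum_i\int_{\sigma_i}^1\min\{P_i,l\}\,d\rho.$$
It is enough to prove $\mathcal D(l)\leq E$ for each $l>0$. Since $P_i$ is nonincreasing, there is $\rho_i\in[\sigma_i,1]$ such that $P_i\geq l$ in $(\sigma_i,\rho_i)$ and $P_i\leq l$ in $(\rho_i,1)$. Put $\bar\rho:=\sum_i\rho_i\geq\sigma$. Then
$$\sum_i\int_{\sigma_i}^1\min\{P_i,l\}\,d\rho=l(\bar\rho-\sigma)+\sum_iW_i(\rho_i).$$
If $\bar\rho>1$, this exceeds $l(1-\sigma)$, and so $\mathcal D(l)\leq0$. If $\bar\rho\leq1$, then $\int_\sigma^1\min\{P,l\}\,d\rho\leq l(\bar\rho-\sigma)+W(\bar\rho)$. Using \eqref{Phi} at the point $(x_0,(\rho_i))$, we get
$$\mathcal D(l)\leq W(\bar\rho)-\sum_iW_i(\rho_i)\leq\varepsilon\bar\rho^{\,-L}(1+|x_0|^2)\leq E.$$
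This proves \eqref{M-est}.

\step{Step 5. Conclusion} Regard $\Phi$ as a function of $x$ alone. By \eqref{W-eq} and the inequality between the initial data,
$$\Delta\Phi\geq\beta\mathcal A-\mathcal M-2N\varepsilon\sigma^{-L}$$
in the sense of distributions. The right side is continuous. By \eqref{A-est} and \eqref{M-est}, its value at $x_0$ is at least
$$\Big(\frac{\beta L}{mM^{m-1}}-\Lambda-2N\Big)E>0.$$
So $\Phi$ is strictly subharmonic near its maximum point $x_0$, which is impossible. This proves \eqref{claim} and \eqref{super}.

Finally, let $t>0$ satisfy $e^{-\beta t}\geq\sum_ie^{-\beta T_i(x)}$. With $t_i=T_i(x)$, the right side of \eqref{super} vanishes, so $T(x)\geq t$. This gives \eqref{subadd} when its right side is less than $1$. Otherwise \eqref{subadd} is trivial. \hfill\qed

\subsection{Proof of Theorem \ref{thm:huygens}}
Fix $x$ and write $D=D(x)$.

\step{Step 1. Lower bound for $T$} Let $Y$ be a maximal $\frac12$-separated subset of $A$. Every point of $A$ is within distance $\frac12$ of $Y$. Hence $u_0\leq n_0\sum_{y\in Y}\psi_y$ for an integer $n_0$ depending only on $M/s_*$. We apply \eqref{subadd}, with each $\psi_y$ repeated $n_0$ times:
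$$e^{-\beta T(x)}\leq n_0\sum_{y\in Y}e^{-\beta d(y,x)}.$$
Let $R=C'(1+D)$. At most $CR^N$ points of $Y$ lie in $B_R(x)$, and each contributes at most $e^{-\beta D}$. By \eqref{lin}, the other points contribute at most $Ce^{-R/C}$ in total, which is at most $Ce^{-\beta D}$ for a suitable constant $C'$. Thus $e^{-\beta T(x)}\leq C(1+D)^Ne^{-\beta D}$, as claimed.

\step{Step 2. Upper bound for $T$} By thickness and Lemma \ref{lem:grow}, $u(\cdot,C)\geq\psi_y$ for all $y\in A$. By comparison and \eqref{regen},
\begin{equation}\label{after}
u(\cdot,t)\geq\psi_x\qquad\mbox{for }t\geq D+C.
\end{equation}
This completes the proof of (i).

\step{Step 3. Convergence to $U$} Choose $t_1$ such that $\overline u-\underline u\leq\eta/2$ at time $t_1$. By facts (2) and (3) in Subsection 2.1, there is $R$, independent of $x$, such that the solution starting from $s_*{\bf 1}_{B_R(x)}$ is at least $\underline u(x,t_1)-\eta/2$ at $(x,t_1)$. By \eqref{after} and Lemma \ref{lem:grow}, $u(\cdot,t)\geq s_*$ in $B_R(x)$ for $t\geq D+C_R$. Therefore
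$$\underline u(x,t_1)-\eta/2\leq u(x,t)\leq\overline u(x,t_1)\qquad\mbox{for }t\geq D+C_R+t_1,$$
and (ii) follows from Proposition \ref{prop:U}. \hfill\qed

\subsection{Constant Growth Rate}
When $G$ is linear in $p$, the free boundary is located up to a bounded error by a linear equation. This case includes $u_t=\Delta u^2+u(1-u/\kappa(x))$. For the homogeneous equation, a related conservation law with an exponential weight was used in \cite{KR}.

\begin{prop}\label{prop:linear}
Let $f=\beta u-a(x)u^m$, with $a$ as in Example {\rm (a)}. Let $u$ be an increasing solution with $\theta$-thick data $u_0$, and let $H$ be the bounded solution of $-\Delta H+aH=u_0$. Then $|T(x)+\beta^{-1}\log H(x)|\leq C$ in $\R^N$.
\end{prop}
\begin{proof}
By \eqref{W-eq} with $\sigma=0$, we have $H=\int_0^\infty e^{-\beta t}u^m\,dt$. The function $u(x,t)$ vanishes for $t<T(x)$, is at most $M$, and is at least $s_*$ for $t\geq T(x)+C$ by \eqref{regen}.
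\end{proof}

\begin{remark}\label{rem:log}\rm
Take $a\equiv1$. The decay of the Green function gives
$$\beta d(y,x)=|x-y|+\tfrac{N-1}2\log(1+|x-y|)+O(1).$$
For $u_0=\sup_{y_1\leq0}\psi_y$, on the other hand, $\beta T(x)=x_1+O(1)$ in $\{x_1\geq0\}$. So $D-T$ grows like $\frac{N-1}{2\beta}\log D$, and the order of the error in Theorem \ref{thm:huygens} is optimal for $N\geq2$.
\end{remark}

\section{Homogenization in Stationary Ergodic Environment}
We now prove Theorem \ref{thm:hom}. Steps 1 and 2 are the usual shape theorem for point sources (cf. \cite{LZ}), and use the subadditive and multiparameter ergodic theorems \cite{Kre}. The passage to general sets in Step 3 rests on Theorem \ref{thm:huygens}.

\step{Step 1. A source at the origin} By uniqueness,
$$d(y+z,x+z,\omega)=d(y,x,\tau_z\omega),\qquad z\in\Gamma.$$
By \eqref{tri} and \eqref{lin}, $d+C$ is subadditive and has deterministic bounds. Kingman's theorem shows that, for $z\in\Z^N$, $d(0,nz)/n$ converges almost surely and in $L^1$. By \eqref{lip} the limit is invariant under the whole action, so it is a constant $\mu(z)$.

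Taking expectations in \eqref{tri}, we see that $\mu$ is subadditive. Also $\mu(nz)=n\mu(z)$ for positive integers $n$, and $C^{-1}|z|\leq\mu(z)\leq C|z|$. Hence $\mu$ extends to a convex, positively $1$-homogeneous function on $\R^N$. Approximating directions by rational ones and using \eqref{lip}, we get
$$d(0,x)=\mu(x)+o(|x|)\quad\mbox{as }|x|\to\infty,\quad\mbox{almost surely}.$$

\step{Step 2. Uniformity with respect to the source} Given a small $\delta>0$, there is $R_\delta$ such that the event
$$E_\delta:=\{|d(0,x)-\mu(x)|\leq\delta|x|+R_\delta\mbox{ for all }x\in\Z^N\}$$
has probability greater than $1-\delta$. By the ergodic theorem, almost surely the set $\{z\in\Gamma\mid\tau_z\omega\in E_\delta\}$ has density greater than $1-\delta$ in $\Gamma\cap B_{2R}$ for all large $R$. So every $y\in B_R$ is within distance $C\delta^{1/N}R$ of this set. We use \eqref{lip}, and let $\delta\to0$ along a sequence, to obtain
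\begin{equation}\label{shape}
\sup_{x,y\in B_R}|d(y,x)-\mu(x-y)|=o(R)\quad\mbox{as }R\to\infty,\quad\mbox{almost surely}.
\end{equation}

\step{Step 3. General initial sets} Fix $\omega$ such that \eqref{shape} holds, and let $x$ vary in a compact set. Put $D^\varepsilon:=\inf_{y\in A_\varepsilon}d(y,\cdot)$. By \eqref{lin}, $\varepsilon D^\varepsilon(x/\varepsilon)$ is bounded, and the infimum may be restricted to points $y$ with $\varepsilon y$ in a fixed ball. Then \eqref{shape} gives
$$\varepsilon D^\varepsilon(x/\varepsilon)=\inf_{y\in\varepsilon A_\varepsilon}\mu(x-y)+o(1)=\mu_A(x)+o(1),$$
uniformly in $x$. By Theorem \ref{thm:huygens} (i), $\varepsilon|T^\varepsilon-D^\varepsilon|(x/\varepsilon)=O(\varepsilon|\log\varepsilon|)$, which proves (i). Part (ii) follows from Theorem \ref{thm:huygens} (ii). \hfill\qed

\medskip
For $A=\{x\cdot e\leq0\}$ we have $\mu_A(x)=(x\cdot e)_+/c(e)$, with $c(e)$ as in \eqref{speed}.

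\begin{remark}\label{rem:wave}\rm
Let $f$ be $\Z^N$-periodic, and let $V$ be a periodic sharp wave with direction $e$ and speed $c>0$. That is, $V$ is an entire solution with $V(x+z,t)=V(x,t-z\cdot e/c)$ for $z\in\Z^N$, and $V(\cdot,0)$ vanishes for large $x\cdot e$ and is bounded away from $0$ for large $-x\cdot e$. Then $V(\cdot,0)$ is thick on a half-space, and its arrival time at $z\in\Z^N$ is $(z\cdot e)_+/c+O(1)$. Hence $c=c(e)$.

In the setting of Proposition \ref{prop:linear} with periodic $a$, this speed is explicit. Let $\lambda>0$ be such that $\Delta h=ah$ has a solution $h=e^{-\lambda x\cdot e}\phi(x)$ with $\phi$ positive and periodic. For $u_0=\sup_{y\cdot e\leq0}\psi_y$, the maximum principle shows that $H/h$ lies between positive constants in $\{x\cdot e\geq1\}$. So $c(e)=\beta/\lambda$.
\end{remark}

\section{Failure of Huygens' Principle for $q<m$}
We prove Theorem \ref{thm:fail}. It suffices to take $N=2$, since the coefficients and the solutions can be extended as constants in the other variables. The idea is to build a periodic network in which the cell $z\in\Z^2$ is invaded quickly only after both $z-e_1$ and $z-e_2$ have been invaded, as in threshold growth models (cf. \cite{GG}).

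Let $\gamma:=q/m\in(0,1)$, and consider nonnegative solutions of
\begin{equation}\label{ell}
\Delta P=P^\gamma.
\end{equation}
Bounded subsolutions and supersolutions obey the comparison principle, in unbounded domains as well. For a suitable $c_\gamma>0$, the function $c_\gamma|x-y|^{2/(1-\gamma)}$ is a solution. Therefore
\begin{equation}\label{dead}
\mbox{a solution in $B_\rho(y)$ which is at most $c_\gamma\rho^{2/(1-\gamma)}$ vanishes at $y$.}
\end{equation}
If $S$ is a locally finite union of disjoint closed discs and half-planes, let $P_S$ be the function with values in $[0,1]$ which equals $1$ on $S$ and solves \eqref{ell} outside $S$. It is a supersolution in the whole plane. For a unit disc, $P_S$ is radially nonincreasing, and by \eqref{dead} it is positive exactly in a concentric open disc of some radius $R\in(1,\infty)$. For a disc of radius $\varrho>1$, scaling and comparison show that the support of $P_S$ has radius at most $\varrho R$.

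\step{Step 1. Two discs reach farther than one} Fix $\ell\in(R+1,2R)$, and let $y_1=\frac{\ell}{2\sqrt2}(-1,1)$ and $y_2=-y_1$. Put $\mathbb D_j=\overline B_1(y_j)$, $P_j=P_{\mathbb D_j}$ and $Q=P_{\mathbb D_1\cup\mathbb D_2}$. Then $Q\geq\max\{P_1,P_2\}$.

In the annulus $1<|x-y_1|<R$, both $Q$ and $P_1$ are positive solutions of \eqref{ell}. They are not identical, because $P_2>0$ somewhere on the outer circle. So $Q>P_1$ in the annulus by the strong maximum principle. Fix $R'\in(1,R)$. For all small vectors $h$ we have $Q\geq P_1(\cdot-h)$ on $\partial B_{R'}(y_1)$, and hence outside $B_{R'}(y_1)$ by comparison. Thus $Q>0$ in a neighborhood of $\overline B_R(y_1)$.

Since $\ell/2<R$, there is a point $y_0$ on the ray $\R_+e$ with $Q(y_0)>0$ and $|y_0-y_1|=|y_0-y_2|>R$. Fix $\varrho>1$ such that
\begin{equation}\label{geom}
|y_0-y_1|>\varrho R,\qquad\ell>\varrho(R+1).
\end{equation}

\step{Step 2. The environment} Let $J=(b,b)$ with $b>|y_0|+\ell+\varrho R$, and let $L\gg b$. Let $S_0$ be the connected set formed by the three segments
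$$[y_0,J],\qquad[J,Le_1+y_1],\qquad[J,Le_2+y_2],$$
and the two discs $\overline B_\varrho(Le_1+y_1)$ and $\overline B_\varrho(Le_2+y_2)$. Set $S_z:=S_0+Lz$ for $z\in\Z^2$.

Near the origin, $S_{-e_1}$ arrives at $y_1$ from the west, $S_{-e_2}$ arrives at $y_2$ from the south, and $S_0$ leaves from $y_0$ to the north-east. By \eqref{geom}, for $z\neq z'$ the set $S_z$ meets neither $S_{z'}$ nor the closed discs of radius $\varrho R$ concentric with the two discs of $S_{z'}$. Let $O_z=O_0+Lz$ be connected open neighborhoods of $S_z$, so thin that their closures have the same property.

Choose smooth $L\Z^2$-periodic functions $\chi,\xi$ with values in $[0,1]$, such that $\chi>0$ exactly in the open discs of the sets $S_z$, and $\xi>0$ exactly in $\bigcup_zO_z$. All choices are made symmetric under $x_1\leftrightarrow x_2$. We take
$$f(x,u)=\Lambda\chi(x)(u-u^q)+(\varepsilon\xi(x)+\delta)u-u^q,\qquad\varepsilon,\delta\leq\tfrac12,$$
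that is, $r=\Lambda\chi+\varepsilon\xi+\delta$ and $a=\Lambda\chi+1$. The positive parameters will be fixed in the order $\varepsilon,\Lambda,\delta$.

\step{Step 3. Slow propagation along the axes} Let $S$ be the union of the half-plane $\{x_1\leq L/2\}$ and the discs $\overline B_\varrho(Le_1+y_1+nLe_2)$, $n\in\Z$. It contains all the discs of the sets $S_z$ with $z_1\leq0$. Put $O^+:=\bigcup_{z_1\geq1}O_z$ and $\xi^-:=\xi{\bf 1}_{\R^2\setminus O^+}$.

For large $L$, the solutions of \eqref{ell} associated with the components of $S$ have disjoint supports, and $P_S$ is their sum. By Step 2, the supports of $P_S$ and $\xi^-$ are at a positive distance from $O^+\cup\{x_1\geq2L\}$.

Let $\overline P$ be the bounded function which equals $1$ on $S$ and solves $-\Delta\overline P+\overline P^{\,\gamma}=\varepsilon\xi^-$ outside $S$. The derivative of $p^\gamma$ is bounded below on $(0,2]$, so comparison gives $0\leq\overline P\leq\min\{1,P_S+C\varepsilon\}$. By \eqref{dead}, we can fix $\varepsilon$ so small that
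$$\overline P=0\qquad\mbox{in }O^+\cup\{x_1\geq2L\}.$$
Let $v=\overline P^{\,1/m}$. Outside $S$ we have $\chi v=0$ and $\xi v\leq\xi^-$. For $\lambda\geq1$, in the region $\{\lambda v<1\}$,
\begin{align*}
\Delta(\lambda v)^m+f(x,\lambda v)&=\lambda^m(v^q-\varepsilon\xi^-)+(\varepsilon\xi+\delta)\lambda v-\lambda^qv^q\\
&\leq(\lambda^m-\lambda^q+\delta\lambda)v.
\end{align*}
Hence $\min\{1,\lambda(t)v\}$ is a supersolution if $\lambda'=\lambda^m-\lambda^q+\delta\lambda$ and $\lambda(0)=1$. For $\delta=0$ this problem has the solution $\lambda\equiv1$. So $\lambda$ exists on an interval $[0,t_\delta]$, where $t_\delta$ is independent of $\Lambda$ and $t_\delta\to\infty$ as $\delta\to0$.

It follows that a solution which vanishes initially in $\{x_1\geq0\}$ vanishes in $\{x_1\geq2L\}$ up to time $t_\delta$. By periodicity we can iterate this. Together with the symmetry, it shows that the solution starting from ${\bf 1}_{\{x_j\leq0\}}$ satisfies
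\begin{equation}\label{slow}
T(x)\geq t_\delta\Big(\frac{x_j}{2L}-1\Big),\qquad j=1,2.
\end{equation}

\step{Step 4. Fast propagation along the diagonal} We first take $\delta=0$. Let $\varphi_0(x)=s_1\zeta((x-y_0)/\rho_0)$ have its support in $O_0$, and put $\varphi_z=\varphi_0(\cdot-Lz)$. Since $\xi$ is bounded below on this support and $q,m>1$, we can fix $s_1,\kappa_0>0$ so small that
\begin{equation}\label{phi}
\Delta(s\varphi_z)^m+f(x,s\varphi_z)\geq\kappa_0s\varphi_z,\qquad0<s\leq1.
\end{equation}
The solution $u$ starting from $\varphi_{-e_1}+\varphi_{-e_2}$ is increasing, and it converges locally uniformly to a stationary solution $V$. Near a zero of $V$ in $O_z$ we have $f(x,V)\geq0$, so $V^m$ is superharmonic there. By the strong maximum principle, in each $O_z$ either $V>0$ or $V\equiv0$. In particular, $V>0$ in $O_{-e_1}\cup O_{-e_2}$.

Fix $\vartheta\in(0,1)$ with $1-\vartheta^m<Q(y_0)$. For $y\in\mathbb D_1\cup\mathbb D_2$, let $\zeta_y(x)=\zeta(2(x-y)/(\varrho-1))$. On the support of $\zeta_y$ we have $V>0$ and $\chi\geq\chi_0$, where $\chi_0>0$ is independent of $y$. We fix $\Lambda$ so large that, for $0<s\leq\vartheta$,
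$$\Delta(s\zeta_y)^m+f(x,s\zeta_y)\geq\Big[\Lambda\chi_0(1-\vartheta^{q-1})-1-\frac{4\Lambda_0}{(\varrho-1)^2}\Big]s\zeta_y\geq s\zeta_y.$$
Comparing $V$ with the subsolution $\min\{se^t,\vartheta\}\zeta_y$ for a small $s$, we get $V\geq\vartheta$ on $\mathbb D_1\cup\mathbb D_2$.

Since $f\geq-u^q$, the function $V^m+1-\vartheta^m$ is a supersolution of \eqref{ell}. It is at least $1$ on $\mathbb D_1\cup\mathbb D_2$, so it lies above $Q$. Therefore $V(y_0)>0$, and $V>0$ in $O_0$. At some time, then, $u$ lies above a positive multiple of $\varphi_0$. By \eqref{phi}, there is $t_1$ such that $u(\cdot,t)\geq\varphi_0$ for $t\geq t_1$.

Now let $\delta>0$, which only increases $f$. By periodicity, a solution which lies above $\varphi_{z-e_1}$ and $\varphi_{z-e_2}$ at time $t$ lies above $\varphi_z$ from time $t+t_1$ on. By induction, the solution starting from ${\bf 1}_{\{x\cdot e\leq0\}}$ lies above $\varphi_z$ for $t\geq(z_1+z_2+1)_+t_1$. Condition \eqref{F3} holds with $\beta=\delta$, so Lemma \ref{lem:grow} gives
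$$T(x)\leq\frac{(x\cdot e)_+}{c_0}+C_\delta,\qquad c_0:=\frac L{\sqrt2\,t_1}.$$
Here $c_0$ does not depend on $\delta$. Finally we choose $\delta$ so small that $t_\delta/(2L)\geq k/c_0$. In view of \eqref{slow}, Theorem \ref{thm:fail} is proved. \hfill\qed

\begin{thebibliography}{99}
\bibitem{Aro} D. G. Aronson, Density-dependent interaction-diffusion systems, in {\it Dynamics and Modelling of Reactive Systems}, Academic Press, 1980, 161--176.
\bibitem{ACP} D. G. Aronson, M. G. Crandall and L. A. Peletier, Stabilization of solutions of a degenerate nonlinear diffusion problem, {\it Nonlinear Anal.} 6 (1982), 1001--1022.
\bibitem{Bai} C. Baiocchi, Su un problema di frontiera libera connesso a questioni di idraulica, {\it Ann. Mat. Pura Appl.} 92 (1972), 107--127.
\bibitem{DiB} E. DiBenedetto, Continuity of weak solutions to a general porous medium equation, {\it Indiana Univ. Math. J.} 32 (1983), 83--118.
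\bibitem{DG} W. Ding and T. Giletti, Admissible speeds in spatially periodic bistable reaction-diffusion equations, {\it Adv. Math.} 389 (2021), 107889.
\bibitem{DQZ} Y. Du, F. Quir\'os and M. Zhou, Logarithmic corrections in Fisher--KPP type porous medium equations, {\it J. Math. Pures Appl.} 136 (2020), 415--455.
\bibitem{GF} J. G\"artner and M. I. Freidlin, The propagation of concentration waves in periodic and random media, {\it Dokl. Akad. Nauk SSSR} 249 (1979), 521--525.
\bibitem{GG} J. Gravner and D. Griffeath, Threshold growth dynamics, {\it Trans. Amer. Math. Soc.} 340 (1993), 837--870.
\bibitem{GHR} H. Guo, F. Hamel and L. Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\it Inequalities}, Cambridge Univ. Press, 1952.
\bibitem{IS} K. Ishige and P. Salani, Parabolic Minkowski convolutions of solutions to parabolic boundary value problems, {\it Adv. Math.} 287 (2016), 640--673.
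\bibitem{KR} S. Kamin and P. Rosenau, Convergence to the travelling wave solution for a nonlinear reaction-diffusion equation, {\it Rend. Lincei Mat. Appl.} 15 (2004), 271--280.
\bibitem{Kor} N. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, {\it Indiana Univ. Math. J.} 32 (1983), 603--614.
\bibitem{Kre} U. Krengel, {\it Ergodic Theorems}, de Gruyter, 1985.
\bibitem{LZ} J. Lin and A. Zlato\v{s}, Stochastic homogenization for reaction-diffusion equations, {\it Arch. Ration. Mech. Anal.} 232 (2019), 813--871.
\bibitem{LS} P.-L. Lions and P. E. Souganidis, Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media, {\it Comm. Partial Differential Equations} 30 (2005), 335--375.
\bibitem{Lou} B. Lou, Traveling sharp waves of porous media equations in spatially periodic environment, arXiv:2402.13269.
\bibitem{LouLu} B. Lou and J. Lu, Fife-McLeod's theorem for spatially periodic degenerate diffusion equations, arXiv:2502.15862.
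\bibitem{Sacks} P. E. Sacks, Continuity of solutions of a singular parabolic equation, {\it Nonlinear Anal.} 7 (1983), 387--409.
\bibitem{Vaz} J. L. V\'azquez, {\it The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.
\bibitem{ZZ} Y. P. Zhang and A. Zlato\v{s}, Long time dynamics for combustion in random media, arXiv:2008.02391.
\bibitem{Zil} B. Ziliotto, Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample, {\it Comm. Pure Appl. Math.} 70 (2017), 1798--1809.
\bibitem{Zla} A. Zlato\v{s}, Virtual linearity for KPP reaction-diffusion equations, arXiv:2202.07743.
\end{thebibliography}

\end{document}
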